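\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\shEnd}{\mathcal{E}\!\text{\textit{nd}}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\foT}{\mathfrak{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
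\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Azumaya algebras on surfaces with affine diagonal]
{Azumaya algebras and their degrees on surfaces with affine diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\Br(X)=\Br'(X)$ for all algebraic surfaces with affine diagonal, with arbitrary singularities and nilpotents. Over an algebraically closed field, each class is represented by an Azumaya algebra whose degree equals its period. As an application, we determine the Brauer group of every normal algebraic surface, with no separation hypothesis at all.
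\end{abstract}

\maketitle

\section*{Introduction}

The classes of Azumaya algebras on a noetherian scheme $X$ form the \emph{Brauer group} $\Br(X)$. It is contained in the \emph{cohomological Brauer group} $\Br'(X)=H^2(X,\GG_m)_{\mathrm{tors}}$, and Grothendieck \cite{GB} raised the problem of deciding when the two agree. The problem also has a quantitative side. An Azumaya algebra of \emph{degree} $n$, that is, of rank $n^2$, has a class killed by $n$. So the order of a class, called its \emph{period}, is the smallest degree one can hope for.

The following cases of $\Br(X)=\Br'(X)$ are relevant for surfaces:
\begin{enumerate}
\item Regular schemes of dimension two (Grothendieck \cite{GB}).
\item Schemes with an ample line bundle (Gabber, see \cite{dJ Gabber}).
\item Separated geometrically normal algebraic surfaces (Schr\"oer \cite{Schroeer 2001}).
\item Separated noetherian algebraic spaces of dimension two that are of finite type over a field, or contain a dense regular open subset (Mathur \cite{Mathur}).
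\end{enumerate}
Some separation hypothesis is necessary. Edidin, Hassett, Kresch and Vistoli \cite{EHKV} showed that equality fails for the quadric cone with a doubled vertex. The diagonal of their surface is not affine, and our main result says that nothing else can go wrong.

\begin{maintheorem}
Let $X$ have dimension at most two. Suppose that $X$ is either
\begin{enumerate}
\item[(a)] a scheme with affine diagonal, of finite type over an excellent ring, or
\item[(b)] a separated noetherian algebraic space.
\end{enumerate}
Then $\Br(X)=\Br'(X)$. If in addition $X$ is of finite type over an algebraically closed field, then each class of period $n$ is represented by an Azumaya algebra of degree $n$.
\end{maintheorem}

Case (a) is the main one. Case (b) comes out along the way; it removes the remaining hypotheses in (4) and completes the answer to the question at the end of \cite{Schroeer 2001}, Section 3. The assertion on degrees rests on de Jong's period-index theorem for function fields \cite{dJ 2004}, which gives it directly for smooth surfaces. For strict normal crossings surfaces and $n$ prime to the characteristic, it is due to Antieau, Auel, Ingalls, Krashen and Lieblich (\cite{AAIKL}, Prop.\ 4.8).

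For normal surfaces, we obtain a complete answer to Grothendieck's question. Call two points of codimension two \emph{twins} if they are distinct but have the same proper generizations.

\begin{maintheorem}
Let $X$ be a connected normal scheme of dimension two, of finite type over an excellent ring. Let $X'\subset X$ be obtained by keeping only one point from each class of twins. Then
$$
\Br'(X)=\Br(X)\oplus\bigoplus_{y\in X-X'}\Cl(\O_{X,y}^{\sh})^{G_y}_{\mathrm{tors}},
$$
where $G_y$ is the absolute Galois group of the residue field of $y$.
\end{maintheorem}

The proof starts with a twisted vector bundle defined outside finitely many points, and modifies it along curves until it extends. The use of elementary transformations for this purpose goes back to Schr\"oer \cite{Schroeer 2001}, and gluing twisted bundles over flat neighborhoods is taken from Mathur \cite{Mathur}. On a nonseparated surface, one branch of a curve may run through several of the bad points, so a modification changes the bundle at all of them at once. The new ingredient is a way to decouple these points. We move modifications from one branch to another on a separated model, and then take commutators.

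There are five sections. Section 1 sets up the twisted bundles. In Section 2 we globalize modifications along a fixed curve, which settles case (b). Section 3 explains how to move modifications, and Section 4 contains the proof of the main Theorem. Section 5 treats arbitrary normal surfaces.

\section{Twisted bundles in codimension one}

In this section, we construct twisted bundles outside finitely many points. Until the end of Section 4, $X$ has dimension at most two and is as in (a) or (b).

Fix $n\geq 2$ and a class $\beta\in H^2(X,\mu_n)$ in flat cohomology, with image $\alpha\in\Br'(X)$. Each $\alpha$ arises in this way. A \emph{twisted bundle} is a locally free sheaf of weight one and constant finite positive rank on the gerbe of $\beta$. If $\shE$ is one, then $\shEnd(\shE)$ is an Azumaya algebra of class $\alpha$. If $\shE$ has rank $n$ and trivial determinant, then $\beta$ comes from $H^1(X,\PGL_n)$; see \cite{Lieblich}, Section 3.1.

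We shall use two standard facts. Over a henselian local ring, $H^2(\GG_m)$ equals the Brauer group of the residue field, and Azumaya algebras lift from the residue field \cite{GB}. Over an artinian ring, twisted bundles of equal rank are isomorphic.

\begin{remark}\label{extend}
Let $\shE$ be a twisted bundle on an open subset of $X$, and $x$ a generic point of the complement. Suppose that the pullback of $\shE$ to the punctured spectrum of $\O^h_{X,x}$ extends over the closed point. Then $\shE$ extends to a neighborhood of $x$: spread out to an elementary \'etale neighborhood and glue.

If $\alpha$ vanishes at $x$, and $\shE$ has rank $n$ and trivial determinant, then the extension can be chosen with trivial determinant. Indeed, the local bundle is a sum of twisted line bundles, so the determinant of the gluing map can be adjusted at will.
\end{remark}

Choose a dense affine open subset $U\subset X$, with reduced complement $Z$. The generic points $\zeta\in Z$ have codimension one, because $U\ra X$ is affine, whereas the punctured spectrum of a two-dimensional noetherian local ring is not affine. They lie in the schematic locus (\cite{Stacks}, Tag 0ADD). Choose affine open neighborhoods $U_\zeta$ so that $D_\zeta=U_\zeta\cap Z$ is the zero set of a function $a_\zeta$ and meets no other irreducible component of $Z$. Set
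$$
X^0=U\cup\bigcup U_\zeta,\qquad S=X-X^0.
$$
Then $S$ is a finite set of closed points of codimension two. Let $A$ be the product of the $a_\zeta$-adic completions of the rings $\Gamma(U_\zeta,\O_X)$, and put $a=(a_\zeta)\in A$.

For $w\in S$, let $R_w=\O^h_{X,w}$, let $V_w$ be its punctured spectrum, and let $L_w$ be the product of its localizations at the minimal primes. For a height one prime $z\in V_w$, let $\hO_z$ be the completed local ring, and let $K_z$ be obtained from it by inverting a parameter. The ring $K_z$ is artinian with infinite residue fields.

Let $\shF$ be a twisted bundle on $V_w$, let $\Sigma$ be a finite set of height one primes, and let $g\in\prod_{z\in\Sigma}\Aut(\shF\otimes K_z)$. By formal gluing \cite{MB}, there is a \emph{modification} $\shF^g$. Its sections are the families $(s,s_z)$ with $s=g_zs_z$, where $s$ is a section of $\shF$ outside $\Sigma$ and $s_z$ is a section of $\shF\otimes\hO_z$. Clearly
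\begin{equation}\label{cosets}
\shF^{tgk}\simeq\shF^g\qquad\text{for } t\in\Aut(\shF|_{V_w-\Sigma}),\quad k\in\prod_{z\in\Sigma}\Aut(\shF\otimes\hO_z).
\end{equation}
If $\shE$ is a twisted bundle on $X^0$, we write $\shE^g$ for the modification of its pullback.

Set $\shA=\shEnd(\shE)$. For an artinian ring $K$ over $X^0$ with infinite residue fields, let $G(K)$ be the commutator subgroup of $(\shA\otimes K)^\times$. If $\shA\otimes K=\Mat_m(\Lambda)$ with $m\geq 2$, then $G(K)$ is the group $\EL_m(\Lambda)$ generated by the elementary matrices $1+\lambda e_{ij}$, and this group is perfect. Indeed, $\GL_m(\Lambda)=\EL_m(\Lambda)\GL_1(\Lambda)$ because $\Lambda$ is semilocal. So $\EL_m(\Lambda)$ is normal, and the quotient is abelian by Whitehead's Lemma. Commutators with $\operatorname{diag}(u,u^{-1})$, where $u$ and $u^2-1$ are units in $K$, show that it is perfect.

\begin{definition}\label{flexible}
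A twisted bundle $\shE$ on $X^0$ is \emph{extendable} if its pullback to each $V_w$ extends to $\Spec(R_w)$. It is \emph{flexible} if the following conditions hold.
\begin{enumerate}
\item[(i)] For some $m\geq 2$, the algebra $\shA$ takes the form $\Mat_m(\Lambda)$ over $A$, and also over each $L_w$.
\item[(ii)] Whenever $V_w-\Sigma$ is affine, there is some $g\in\prod_{z\in\Sigma}G(K_z)$ so that $\shE^g$ extends to $\Spec(R_w)$.
\end{enumerate}
\end{definition}

For the results on degrees, we need the following hypothesis:
\begin{itemize}
\item[(H)] The index of $\alpha$ at each generic point of $X$ divides $n$, and $\alpha$ vanishes over the residue fields of all other points.
\end{itemize}

\begin{proposition}\label{start}
If first $U$ and then the $U_\zeta$ are chosen sufficiently small, there is a flexible twisted bundle on $X^0$. If {\rm (H)} holds, there is one of rank $n$ with trivial determinant.
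\end{proposition}

\proof
First assume (H). Over the artinian local rings of the generic points, and hence over a small $U$, there is a twisted bundle of rank $n$ with trivial determinant. There is also one over each $\O^h_{X,\zeta}$, whose punctured spectrum is artinian. Remark \ref{extend} gives such a bundle $\shE$ on $X^0$, for small $U_\zeta$.

After further shrinking, $\shA$ is a split matrix algebra on each $D_\zeta$, hence over the complete ring $A$. Since $\alpha$ vanishes over $R_w$, condition (i) holds with $m=n$. For the same reason we may regard $\shE|_{V_w}$ as an ordinary vector bundle with trivial determinant. By Serre's splitting theorem, it is free on the affine scheme $V_w-\Sigma$, which has dimension at most one. Compare a basis over $V_w-\Sigma$ with bases over the $\hO_z$, all compatible with the trivialization of the determinant. This gives $g\in\prod\SL_n(K_z)=\prod G(K_z)$ with $\shE^g$ free.

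In general, the same construction gives a twisted bundle $\shQ$ on $X^0$ of some rank $d$ divisible by $n$. Replacing it by $(\shQ\otimes\det\shQ^\vee)\oplus\shQ^{\oplus(d-1)}$, we make its determinant trivial. Choose finite \'etale $R_w$-algebras $R'_w$ that split $\alpha$, all of the same degree $m\geq2$. Then $\shE=\shQ^{\oplus m}$ satisfies (i).

By the preceding paragraph, the pullback of $\shQ$ to $V_w\otimes R'_w$ extends to $\Spec(R'_w)$ after modification by a product of commutators supported over $\Sigma$. The direct image of this pullback on $V_w$ is $\shQ\otimes R'_w\simeq\shE|_{V_w}$. Taking direct images therefore gives (ii).
\qed

\section{Elementary transformations along the boundary}

We now describe modifications along $Z$ that can be carried out globally. Put $R=\prod_{w\in S}R_w$, with Jacobson radical $\m$, and $V=\coprod V_w$. In this section, $\Sigma\subset V$ is the preimage of $Z$. It consists of finitely many height one primes, which lie over the points $\zeta$. Factors of $A$ with no point of $\Sigma$ above them play no role, and we omit them.

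Set $\hO=\prod_{z\in\Sigma}\hO_z$. We topologize a finite $\hO$-module $M$ by the subgroups $\m^jM_0+a^jM$, where $M_0$ is a finite $R$-submodule that generates $M$. Modulo $a^j$, the ring $\hO$ arises from the one-dimensional image of $R$ by inverting a parameter $b$, and the topology is the $b$-adic one. It follows that the topology does not depend on $M_0$, and that linear maps and multiplication are continuous. The units of an Azumaya $\hO$-algebra form an open subset, on which inversion is continuous.

Let $A_1$ be the semilocalization of $A$ at the points $\zeta$, and let $A'\subset\hO$ be the closure of its image. This is also the closure of the image of $\prod\O_{X,\zeta}$.

For $z\in\Sigma$, the normalization of the one-dimensional henselian domain $R/z$ is a discrete valuation ring, by the Krull--Akizuki Theorem. Write $v_z$ for its valuation, and consider the condition
\begin{itemize}
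\item[$(*)$] If $z\in\Sigma$ lies over $\zeta$, then $v_z$ is negative on some regular function on $D_\zeta$.
\end{itemize}

\begin{lemma}\label{large}
Condition $(*)$ holds in case {\rm (b)}, and holds in case {\rm (a)} after shrinking the $U_\zeta$. It implies that there is some $t\in A$, invertible in $A_1$, with $t^{-j}\ra0$ in $\hO$.
\end{lemma}

\proof
The valuation $v_z$ has a center in $S$. If $X$ is separated, it has no second center on $D_\zeta$, which is $(*)$. In case (a), first make the $D_\zeta$ regular. Then shrink the $U_\zeta$ so that the centers of the finitely many $v_z$ are removed from the $D_\zeta$. A point added to $S$ in this second step contributes only its own valuation, which has no other center on the affine scheme $D_\zeta$. So $(*)$ holds.

If $t$ has negative value for some of the $v_z$, and $t'$ for a further one, then $t+t'^j$ has negative value for all of these when $j\gg0$. Thus we find $t\in A$ with all $v_z(t)<0$. Modulo any power of $a$, the algebra $R[t^{-1}]$ is then finite over $R$, and $t^{-1}$ lies in its Jacobson radical. Hence $t^{-j}\ra0$.
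\qed

\begin{lemma}\label{open}
Let $\shF$ be a twisted bundle on $V$, and $g\in\Aut(\shF\otimes\hO[1/a])$. Then $\shF^{\epsilon g}\simeq\shF^g$ for all $\epsilon\in\Aut(\shF\otimes\hO)$ sufficiently close to $1$.
\end{lemma}

\proof
Extend $\shF$ to a coherent twisted sheaf on $\Spec(R)$, and let $B$ be its endomorphism ring. Then $B$ is finite over $R$, so $1+\m B$ consists of automorphisms. Given $j$, each $\epsilon$ near $1$ has the form $\varphi(1+a^j\psi)$, with $\varphi\in1+\m B$ and $\psi\in B\otimes\hO$. For $j\gg0$, all the elements $g^{-1}(1+a^j\psi)g$ come from $\Aut(\shF\otimes\hO)$. Now apply (\ref{cosets}).
\qed

\begin{proposition}\label{boundary}
Assume $(*)$. Let $\shE$ be a twisted bundle on $X^0$ with $\shA\otimes A=\Mat_m(\Lambda)$ and $m\geq2$. For each $g\in\EL_m(\Lambda\otimes A'[1/a])$ there is a twisted bundle $\shE'$ on $X^0$, with the same rank and determinant as $\shE$, so that $\shE'|_V\simeq\shE^g$.
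\end{proposition}

\proof
Each $h\in\GL_m(\Lambda[1/a])$ defines a twisted bundle $\shE^h$ on $X^0$, by regluing $\shE|_U$ with $\shE\otimes A$. Set $\delta=\operatorname{diag}(a^{-1},1,\ldots,1)$. We have
$$
1+a^{-j}\lambda e_{12}=\delta^j(1+\lambda e_{12})\delta^{-j},
$$
and $a^{-1}\delta^{-1}$ is a product of $m-1$ conjugates of $\delta$ under permutation matrices. Therefore
$$
g=a^lk_0\delta k_1\delta\cdots\delta k_{lm}\qquad\text{with } k_i\in\GL_m(\Lambda\otimes A').
$$
We shall replace the $k_i$, from left to right, by matrices $\sigma_i\in\GL_m(\Lambda)$ of reduced norm one. The last factor may be dropped, by (\ref{cosets}). The resulting matrix $h=a^l\sigma_0\delta\cdots\sigma_{lm-1}\delta$ has reduced norm one, and $\shE'=\shE^h$ solves the problem.

The factors that are already global can be absorbed into $\shE$. So it suffices to prove the following: Given $k\in\GL_m(\Lambda\otimes A')$ and any $g'$, there are $\sigma\in\GL_m(\Lambda)$ of reduced norm one and $k'\in\GL_m(\Lambda\otimes A')$ with $\shE^{k\delta g'}\simeq\shE^{\sigma\delta k'g'}$.

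Let $x$ be the first column of $k$. Approximate it by a column $x'$ over $\Lambda\otimes A_1$. The powers of the element $t$ from Lemma \ref{large} are distinct in each $\kappa(\zeta)$, so $x'_1+t^{-j}$ is invertible for $j\gg0$. We may thus assume that $x'_1$ is invertible. Choose $s\in A$, invertible in $A_1$, with
$$
x'\,(x'_1)^{-1}s=(s,y_2,\ldots,y_m),\qquad y_i\in\Lambda.
$$
Put $\tau=st^j$, and consider the column $y=(s\tau,\,1+y_2\tau,\,y_3\tau,\ldots,y_m\tau)$. The matrix
$$
\begin{pmatrix}s\tau&y_2\tau-1\\1+y_2\tau&y_2^2t^j\end{pmatrix}
$$
has commuting entries and determinant one. Hence $y$ is the first column of a matrix $\sigma\in\GL_m(\Lambda)$ of reduced norm one. With the unit $u=\tau^{-1}s^{-1}x'_1$, we have $yu\ra x'$ for $j\ra\infty$. So we can make $yu$ as close to $x$ as we like.

Let $x^*$ be the first row of $k^{-1}$, and set $\epsilon=1+(yu-x)x^*$. This is close to $1$. It lies in $\GL_m(\Lambda\otimes A')$, because it is a limit of invertible matrices over $\Lambda\otimes A_1$, and inversion is continuous. The matrix $p=\sigma^{-1}\epsilon k$ has first column $(u,0,\ldots,0)$, so $\delta^{-1}p\delta$ comes from some $k'\in\GL_m(\Lambda\otimes A')$. We have $\epsilon k\delta g'=\sigma\delta k'g'$, and Lemma \ref{open} finishes the proof.
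\qed

\begin{lemma}\label{dense}
If $X$ is separated, then $A'=\hO$.
\end{lemma}

\proof
Let $Z'$ be an infinitesimal neighborhood of $Z$. The points of $S$ have codimension one in $Z'$. Since $Z'$ is separated and noetherian, they lie in a common affine open subset (\cite{Stacks}, Tags 0ADD and 09NN). Let $B$ be their semilocal ring, and $b\in B$ a parameter in its Jacobson radical. The rings $B$ and $B^h$ agree modulo each power of $b$, so $B[1/b]=\prod\O_{Z',\zeta}$ is dense in $B^h[1/b]=\hO\otimes\O_{Z'}$.
\qed

\begin{proposition}\label{separated}
In case {\rm (b)}, for each flexible twisted bundle there is an extendable one with the same rank and determinant.
\end{proposition}

\proof
The scheme $V-\Sigma$ is the preimage of $U$ in $\Spec(R)$, hence affine. So $\shE^g$ extends to $\Spec(R)$ for some $g\in\prod G(K_z)=\EL_m(\Lambda\otimes\hO[1/a])$. Apply Lemmas \ref{large} and \ref{dense} and Proposition \ref{boundary}.
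\qed

\section{Moving modifications between branches}

From now on we are in case (a), with excellent ground ring $k$. Here Lemma \ref{dense} fails, and we need further ways to change a modification.

Cover $X$ by finitely many dense affine open subsets $X_i$. Choose $U\subset\bigcap X_i$ without embedded points and with regular reduction. By Proposition \ref{start} and Lemma \ref{large}, we may assume that $(*)$ holds and that there is a flexible twisted bundle $\shE$ on $X^0$. We keep these choices.

\begin{lemma}\label{model}
There is a separated $k$-scheme $Y$ of finite type with regular reduction, containing $U$ as a schematically dense open subset, together with an open covering $Y=\bigcup Y_i$ and projective morphisms $\pi_i:Y_i\ra X_i$ that are the identity over $U$. The morphisms $\pi_i$ and $\pi_j$ coincide over $X_i\cap X_j$.
\end{lemma}

\proof
Choose projective compactifications $\bar X_i$, and form the schematic closure of $U$ in $\prod\bar X_i$. Let $Y_i$ be the preimage of $X_i$ in it, and $Y=\bigcup Y_i$. By \cite{CJS}, Theorem 0.1, a reduced excellent scheme of dimension at most two is resolved by finitely many blowing-ups with centers in the singular locus. Blowing up the same centers in $Y$ makes $Y_{\mathrm{red}}$ regular. Finally, the graphs of $\pi_i$ and $\pi_j$ over $X_i\cap X_j$ both equal the schematic closure of $U$ in $Y\times(X_i\cap X_j)$.
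\qed

\medskip
For $w\in S\cap X_i$, put
$$
C_w=\pi_i^{-1}(w)\subset Y,\qquad Y_w=Y_i\times_{X_i}\Spec(R_w).
$$
The fibers $C_w$ have dimension at most one, and they may overlap. If $C_w$ contains the generic point of an irreducible component of $C_{w'}$, then it contains the whole component, since both are proper over the same point of $\Spec(k)$. The morphism $Y_w\ra\Spec(R_w)$ is finite over $V_w$ and an isomorphism over $U$. The scheme $Y_w$ has regular reduction and no embedded points. Its connected components are irreducible, and correspond to those of $C_w$.

A \emph{branch} $c$ with \emph{center} $p$ is a height one prime in $\O^h_{Y,p}$, where $p\in Y$ has codimension two. It has a completed local ring $\hO_c$, and an artinian ring $K_c$ obtained by inverting a parameter. As $\Spec(K_c)$ maps to $U$, we have the group $G_c=G(K_c)$.

We say that $c$ \emph{belongs to} $w\in S$ if $p\in C_w$, but $c$ does not lie on $C_w$. Since $R_w$ is henselian, these branches correspond to the points of codimension one in $Y_w-C_w$, with the same completed local rings. The closure $\bar c\subset Y_w$ is a local scheme, finite over $R_w$. For each height one prime $z\in V_w$ we have $K_z=\prod_{c\mapsto z}K_c$.

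Consequently, each element $g$ of the group
$$
\mathbf G=\bigoplus_{w\in S}\ \bigoplus_{c\text{ belongs to }w}G_c
$$
defines a modification $\shE^g$ on $V=\coprod V_w$. Write $g\sim g'$ if $\shE^g\simeq\shE^{g'}$. Call $g$ \emph{realizable} if $\shE^g$ is the pullback of a twisted bundle on $X^0$ with the same rank and determinant as $\shE$. A subgroup is realizable if all its elements are.

Suppose that $c$ belongs to all points of a subset $T\subset S$. For $\gamma\in G_c$, let $\gamma^T\in\mathbf G$ have the component $\gamma$ at $(w,c)$ for $w\in T$, and the component $1$ elsewhere. These elements form a subgroup $G_c^T$.

Only finitely many branches of $Y-U$ belong to some point of $S$. For such a branch $c$, let $T(\zeta,c)$ be the set of $w\in S$ so that $c$ belongs to $w$, and its image in $V_w$ lies over $\zeta$.

\begin{lemma}\label{real}
The subgroup $H_0\subset\mathbf G$ generated by all $G_c^{T(\zeta,c)}$ is realizable.
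\end{lemma}

\proof
By Proposition \ref{boundary}, it suffices to see that $A'[1/a]\subset\prod K_z$ contains the diagonal copy of $K_c$ in the factors $(w,c)$, $w\in T(\zeta,c)$.

Let $B$ be the semilocal ring of $Y$ at the points over $\zeta$. It is finite over $\O_{X,\zeta}$, and the two rings agree after inverting $a$. So there is a linear map $\theta:B\ra\O_{X,\zeta}$ that becomes multiplication by some $a^j$ after inverting $a$. For each $z$ over $\zeta$, it induces a linear map $\prod_{c'\mapsto z}\hO_{c'}\ra\hO_z$. This is continuous if we topologize $\hO_{c'}$ by means of the ring $\O^h_{Y,p'}$ at its center, because the image of that ring in each artinian quotient of $\hO_{c'}$ is finite over $R_w$.

The scheme $Y$ is separated. By the proof of Lemma \ref{dense}, the ring $B$ is dense in $\prod\hO_{c'}$, where each branch in question occurs once. Given $u\in\hO_c$, choose $f_i\in B$ that converge to $u$ at $c$, and to zero at the other branches. The limit of the $\theta(f_i)$ lies in $A'$. Its image in $\prod K_z$ is $a^ju$ at the factors $(w,c)$ with $w\in T(\zeta,c)$, and zero elsewhere.
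\qed

\begin{lemma}\label{affine}
Let $Y'$ be a two-dimensional component of $Y_w$. Let $B\subset Y'$ be a finite union of closures of branches that meets each irreducible component of the closed fiber, and let $C$ be a union of such components. Then $Y'-(B\cup C)$ is affine.
\end{lemma}

\proof
We may pass to the regular scheme $Y'_{\mathrm{red}}$. If the closed fiber is a point, this scheme is local, $B$ is a principal divisor, and $C\subset B$. Otherwise, $jB+C$ has positive degree on each curve in the closed fiber for $j\gg0$. It is therefore ample (\cite{EGA III}, Thm.\ 4.7.1).
\qed

\medskip
The next result is the key step. The last part of its proof is a variant of Gabber's Lemma in \cite{Schroeer 2001}, Lemma 2.2.

\begin{proposition}\label{move}
Let $c\neq c'$ be branches that belong to all points of $T\subset S$. Suppose that there is a subset $C\subset\bigcap_{w\in T}C_w$ that is either the common center of $c$ and $c'$, or an irreducible curve containing both centers. Then for all $\gamma\in G_{c'}$ and $g\in\mathbf G$, there is some $h\in G_c$ with $\gamma^Tg\sim h^Tg$.
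\end{proposition}

\proof
We may assume that $T$ contains a point $x$. The groups $G_c^T$ and $G_{c'}^T$ commute, so the set of $\gamma$ for which the assertion holds for all $g$ is closed under products. By Definition \ref{flexible} (i), we may assume that
$$
\gamma=1+u\nu,\qquad u\in K_{c'},\quad \nu=\lambda e_{ij}\in\shA\otimes L_x,\quad i\neq j.
$$
Note that $\nu^2=0$. Put $g'=\gamma^Tg$, and choose a coherent extension $\shA_0$ of $\shA|_U$ to $Y$, inside the direct image.

\smallskip
\emph{Step 1: Small endomorphisms.}
Let $w\in T$. Choose a finite set $\Sigma_w\subset V_w$ of height one primes that contains the points over $Z$, the images of $c$ and $c'$, and all points where $g'$ has a nontrivial component.

There is an effective Cartier divisor $\Delta\subset Y_w$ containing the preimage of $\Sigma_w$, so that $\O(-\Delta)$ is ample and contained in $\m\O_{Y_w}$. To see this, take a generically generating section of the dual of an ample sheaf; it exists because $Y_w$ is birational to an affine scheme. Then multiply it by a suitable element of $R_w$.

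Set $\shJ=\shA_0|_{Y_w}(-l\Delta)$, viewed as a sheaf of meromorphic sections of $\shA$. For $l\gg0$, it has the following properties:
\begin{enumerate}
\item $\shJ\cdot\shJ\subset\shJ(-\Delta)$.
\item $H^1(Y_w,\shJ(-j\Delta))=0$ for all $j\geq0$.
\item For each $z\in\Sigma_w$, the elements of $g'^{-1}_z\bigl(1+\prod_{b\mapsto z}\shJ\otimes\hO_b\bigr)g'_z$ come from $\Aut(\shE\otimes\hO_z)$.
\end{enumerate}
The image of $\Delta$ in $Y$ has nowhere dense closure. So we can choose one coherent ideal $\shI\subset\O_Y$ with nowhere dense zero set, such that the pullback of $\shI\shA_0$ to $Y_w$ lies in $\shJ$ for every $w\in T$.

\smallskip
\emph{Step 2: The choice of $h$.}
Let $Y'\subset Y_x$ be the component containing $C$. For each irreducible component of its closed fiber other than $C$, choose a branch belonging to $x$ whose center lies on this component, but not on $C$. Let $B$ be the union of their closures. By Lemma \ref{affine}, the scheme $W=Y'-(C\cup\bar c\cup B)$ is affine. It contains $c'$ as a closed point of codimension one.

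The functions $f$ with $f\nu\in\shI\shA_0$ form a coherent ideal on $W$ with nowhere dense zero set. In particular, no other irreducible component of this zero set contains $c'$. By the Chinese Remainder Theorem, there is a function $f$ on $W-\{c'\}$ that lies in this ideal and is as close as we like to $-u\in K_{c'}$, in the adic topology of $\hO_{c'}$. Put $\varphi=f\nu$, and let $h\in G_c$ and $h'\in G_{c'}$ be the images of $1+\varphi$.

We have $h'\gamma=1+(f+u)\nu$. Choose $f+u$ so small that $g^{-1}(h'\gamma)^Tg$ comes from automorphisms of the $\shE\otimes\hO_z$. By (\ref{cosets}), this gives $h^Th'^Tg'\sim h^Tg$. It remains to prove that $h^Th'^Tg'\sim g'$.

\smallskip
\emph{Step 3: Triviality at each $w\in T$.}
Put $\Gamma=C\cup\bar c\cup\bar c'\subset Y_w$. Both $Y_x$ and $Y_w$ are limits of \'etale $Y$-schemes that map isomorphically over $C$. Moreover, $B$ is disjoint from $C$, and $\bar c,\bar c'$ are henselian local schemes with closed points on $C$. We may therefore spread out $\varphi$ from $Y'-B$ and pull it back to $Y_w$. This yields an \'etale map $N\ra Y_w$ that is an isomorphism over $\Gamma$, so that $\varphi$ is a section of $\shJ$ on $N-\Gamma$.

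By (1), left multiplication with $1+\varphi$ and its inverse $1-\varphi$ preserves both $\shJ$ and $1+\shJ$ on $N-\Gamma$. So there is a coherent sheaf $\shT$ on $Y_w$ that equals $\shJ$ outside $\Gamma$ and $(1+\varphi)\shJ$ on $N$. Consider meromorphic sections $t$ of $\shA$ satisfying
\begin{equation}\label{torsor}
t\in1+\shJ\ \text{ outside }\Gamma,\qquad t\in(1+\varphi)(1+\shJ)\ \text{ on }N.
\end{equation}
They form a $\shT$-torsor in the \'etale topology.

Again by (1), we have $\shT|_\Delta\simeq\shJ|_\Delta$. The functor $H^2$ vanishes for coherent sheaves on $Y_w$, so (2) gives $H^1(\shT(-j\Delta)|_\Delta)=0$ for all $j\geq0$. Hence $H^1(\shT/\shT(-j\Delta))=0$, and then $H^1(\shT/\m^j\shT)=0$. The Theorem on Formal Functions yields $H^1(Y_w,\shT)=0$. Thus (\ref{torsor}) has a global solution $t$.

At points $q$ of the closed fiber, $\shJ_q^2\subset\m\shJ_q$, so $1+\shJ_q$ is a group. Every point of $Y_w$ specializes to the closed fiber. It follows that $t$ is an automorphism of $\shE$ on $V_w-\Sigma_w$. By (3) and (\ref{torsor}), at the points $z\in\Sigma_w$ we have $h^Th'^Tg'=tg'k$ with $k\in\prod\Aut(\shE\otimes\hO_z)$. Now (\ref{cosets}) completes the proof.
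\qed

\section{Separating points by commutators}

We can now treat surfaces with affine diagonal. Keep the notation and choices of the preceding section.

\begin{proposition}\label{nonseparated}
There is an extendable twisted bundle on $X^0$ with the same rank and determinant as $\shE$.
\end{proposition}

\proof
Choose a finite set $P\subset\bigcup C_w$ of points of codimension two in $Y$. We require that it contains the centers of the branches occurring in Lemma \ref{real} and, for each $w$, the following points of $C_w$: the intersection points of its irreducible components, its isolated points of codimension two, and some point on each of its curves.

Consider realizable subgroups $H\subset\mathbf G$ that contain $H_0$ and involve only finitely many branches. For $p\in P$, let $\foT_p$ be the collection of subsets $T\subset S$ so that $G_c^T\subset H$ for some branch $c$ with center $p$ that belongs to all points of $T$. Choose $H$ so that the total size of the $\foT_p$ is maximal. A branch is called \emph{fresh} if it is not involved in $H$ and does not lie on $Y-U$. Each $p\in P$ is the center of infinitely many fresh branches.

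The following observation allows us to enlarge $H$. Let $c'$ be fresh, and suppose that $G_{c_i}^{T_i}\subset H$ are subgroups so that Proposition \ref{move} applies to each triple $c_i,c',T_i$. Then the group generated by $H$ and the $G_{c'}^{T_i}$ is again realizable. Indeed, each element has the form $\gamma_r\cdots\gamma_1h$, where $h\in H$ and each $\gamma_j$ lies in some $G_{c'}^{T_i}$. By Proposition \ref{move}, we may replace $\gamma_r$ by an element of $H$ without changing the equivalence class. That element commutes with the other $\gamma_j$, so induction on $r$ applies.

By maximality, this has two consequences.
\begin{enumerate}
\item Each $\foT_p$ is closed under intersections and differences. Indeed, let $T_1,T_2\in\foT_p$, and let $c'$ be fresh with center $p$. Since $G_{c'}$ is perfect, the commutators of $G_{c'}^{T_1}$ with $G_{c'}^{T_2}$ generate $G_{c'}^{T_1\cap T_2}$. The enlarged group then contains $G_{c'}^{T_1-T_2}$ as well.
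\item If $T\in\foT_p$, and $\bigcap_{w\in T}C_w$ contains an irreducible curve through $p$ and $p'\in P$, then $T\in\foT_{p'}$.
\end{enumerate}

We claim that $\{x\}\in\foT_p$ for all $x\in S$ and $p\in P\cap C_x$. Fix $x$, and let $\Omega$ be either $U$ or one of the $X_i$ not containing $x$. Call $p\in P\cap C_x$ \emph{good} if some $T\in\foT_p$ contains $x$ and is disjoint from $\Omega$.

First, each two-dimensional component $Y'\subset Y_x$ contains a good point. Its image in $\Spec(R_x)$ is a two-dimensional local scheme. The preimage of $\Omega$ in this scheme is affine, because $X$ has affine diagonal, so it is smaller than the punctured spectrum. Hence some branch $c$ on $Y'$ that belongs to $x$ maps to a point $\zeta\notin\Omega$, necessarily a generic point of $Z$. The set $T(\zeta,c)$ contains $x$. It consists of specializations of $\zeta$, so it misses $\Omega$. Thus the center of $c$ is good.

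Second, let $p$ be good, with corresponding set $T$, and let $C\subset C_x$ be an irreducible curve through $p$ and $p'\in P$. Choose a branch $e$ of $C$ with center $p$. If $w\in T$ and $C\not\subset C_w$, then $e$ belongs to $w$, so $w$ lies in one of the sets $T(\zeta,e)\in\foT_p$. None of these sets contains $x$. By (1) we may remove them from $T$, and then (2) shows that $p'$ is good.

The closed fiber of $Y'$ is connected, so all points of $P\cap C_x$ are good. Intersecting over all $\Omega$, we find some $T\in\foT_p$ that contains $x$ and misses each $X_i$ with $x\notin X_i$. Let $y\in T$, say $y\in X_i$. Then $x\in X_i$, and $x=\pi_i(p)=y$. This proves the claim.

Now choose a fresh branch $c_p$ at each $p\in P$. Applying the observation repeatedly, we see that the product of all groups $G_{c_p}^{\{x\}}$, with $x\in S$ and $p\in P\cap C_x$, is realizable. Let $\Sigma_x\subset V_x$ be the set of images of the $c_p$ belonging to $x$. These points lie over $U$, so the product is $\prod_x\prod_{z\in\Sigma_x}G(K_z)$.

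The preimage of $V_x-\Sigma_x$ in $Y_x$ is affine by Lemma \ref{affine}; components of dimension one contribute only isolated points. Hence $V_x-\Sigma_x$ is affine, by Chevalley's Theorem. Since $\shE$ is flexible, our realizable group contains an element $g$ so that $\shE^g$ extends over every $\Spec(R_x)$.
\qed

\medskip
We come to the main result.

\begin{theorem}\label{main}
Let $X$ be of dimension at most two, and either a scheme with affine diagonal of finite type over an excellent ring, or a separated noetherian algebraic space. Then $\Br(X)=\Br'(X)$. Moreover, each $\beta\in H^2(X,\mu_n)$ whose Brauer class satisfies {\rm (H)} comes from $H^1(X,\PGL_n)$.
\end{theorem}

\proof
Proposition \ref{start} gives a flexible twisted bundle on $X^0$. Under (H), it has rank $n$ and trivial determinant. By Propositions \ref{separated} and \ref{nonseparated}, we may replace it by an extendable one with the same rank and determinant. Remark \ref{extend} extends this to $X$, with trivial determinant under (H).
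\qed

\begin{corollary}
Let $X$ be as in Theorem \ref{main}. Suppose that $X$ is of finite type over an algebraically closed field, or that $X$ is proper over a finite field in which $n$ is invertible. Then the map $H^1(X,\PGL_n)\ra H^2(X,\mu_n)$ is surjective. In particular, each class of period $n$ is represented by an Azumaya algebra of degree $n$.
\end{corollary}

\proof
We check (H). Over an algebraically closed field, $\alpha$ vanishes over residue fields of transcendence degree at most one, by Tsen's Theorem. In transcendence degree two, the index equals the period. This is de Jong's Theorem \cite{dJ 2004}, extended to periods divisible by the characteristic in \cite{Lieblich} and \cite{SdJ}.

Now let $X$ be proper over a finite field. Finite fields, and smooth proper curves over them, have trivial Brauer group. So $\alpha$ again vanishes in transcendence degree at most one. At the remaining points, $\alpha$ extends to a smooth projective model. For such unramified classes of period prime to the characteristic, the index equals the period by the main theorem of \cite{Lieblich}.
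\qed

\begin{question}
Does $\Br(X)=\Br'(X)$ hold for all noetherian algebraic spaces of dimension two with affine diagonal? In the nonseparated case, our proof needs the model in Lemma \ref{model}, which we have only for schemes of finite type over an excellent ring.
\end{question}

\section{Brauer groups of arbitrary normal surfaces}

In this section, we drop all conditions on the diagonal. Let $X$ be a connected normal scheme of dimension two, of finite type over an excellent ring.

Twins $x,y\in X$ have the same local ring, namely the intersection of the local rings at their proper generizations. So an affine open neighborhood of $y$ cannot contain $x$, and $x$ is a generic point of its complement. It follows that only finitely many points have a twin. Let $X'\subset X$ be the open subset obtained by keeping one point from each class of twins.

\begin{lemma}\label{twins}
The scheme $X'$ has affine diagonal.
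\end{lemma}

\proof
Let $\Omega_1,\Omega_2\subset X'$ be nonempty affine open subsets. It suffices to see that the preimage of $\Omega_2$ in $\Spec(\O_{X,x})$ is affine for each $x\in\Omega_1-\Omega_2$. We may assume that $x$ has codimension two. Let $I\subset\O_{X,x}$ be the ideal of the complement.

The completion of $\O_{X,x}$ is a domain. If $\O_{X,x}/I$ has positive dimension, the Hartshorne--Lichtenbaum Theorem (\cite{Hartshorne}, Thm.\ 3.1) says that local cohomology $H^2_I$ vanishes. Then the preimage is affine, by Serre's criterion.

Otherwise $W=(\Omega_1\cap\Omega_2)\cup\{x\}$ is open. By normality, the inclusion of $W-\{x\}$ extends to a morphism $W\ra\Omega_2$. This is separated, quasifinite and birational, hence an open embedding by Zariski's Main Theorem. The image of $x$ is then a twin of $x$ in $X'$, which is impossible.
\qed

\begin{theorem}
The restriction map $\Br(X)\ra\Br'(X')$ is bijective, and
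$$
\Br'(X)=\Br(X)\oplus\bigoplus_{y\in X-X'}\Cl(\O_{X,y}^{\sh})^{G_y}_{\mathrm{tors}}.
$$
\end{theorem}

\proof
The identifications of the local rings of twins spread out to a retraction $r:X\ra X'$. An Azumaya algebra $\shA$ on $X$ agrees with $r^*(\shA|_{X'})$ outside a closed set of codimension two. By normality they agree everywhere, as in \cite{Schroeer 2003}, Section 6. Together with Lemma \ref{twins} and Theorem \ref{main}, this gives
$$
\Br(X)=r^*\Br(X')=r^*\Br'(X').
$$
The retraction also splits the long exact sequence for cohomology with supports:
$$
H^2(X,\GG_m)=r^*H^2(X',\GG_m)\oplus\bigoplus_{y\in X-X'}H^2_y(X,\GG_m).
$$
By normality, the local cohomology sheaves of $\GG_m$ at $y$ vanish in degrees zero and one. In degree two, the stalk is the Picard group of the punctured spectrum of $\O^{\sh}_{X,y}$, which is $\Cl(\O^{\sh}_{X,y})$. Hence $H^2_y(X,\GG_m)=\Cl(\O^{\sh}_{X,y})^{G_y}$. Now pass to torsion subgroups.
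\qed

\begin{remark}
Over an algebraically closed field, a normal surface thus has $\Br(X)\neq\Br'(X)$ exactly when some point with a twin has torsion in its henselian class group. For the quadric cone with a doubled vertex, the extra summand is $\mathbb{Z}/2\mathbb{Z}$, which recovers the example in \cite{EHKV}.
\end{remark}

\end{document}
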